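\documentclass[preprint,12pt,reqno]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[vmargin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ourexample}{Example}
\renewcommand{\theourexample}{E\arabic{ourexample}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fnil}{f_{\mathrm{nil}}}

\begin{document}

\begin{frontmatter}
\title{Numerical ranges of $n\times n$ matrices with quadratically many flat portions}
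\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the flat portions on the boundary of the numerical range of a complex
matrix of order $n$. Their maximal number is shown to be $(\gamma+o(1))n^2$ for a
constant $\gamma$ with $9/32\leq\gamma\leq 3/8$, which settles its order of growth.
Secondly, the same asymptotic formula, with the same constant, holds for nilpotent
matrices. Hence the linear bounds that Gau and Wu obtained under an additional
hypothesis have no linear counterpart for general or for nilpotent matrices.
Thirdly, the maximal number is found to be six for matrices of order five and nine
for matrices of order six. The exact value of $\gamma$ remains open.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The \emph{numerical range} of a matrix $A$ in the algebra $\M_n$ of complex
$n\times n$ matrices is the compact convex set
\begin{equation}\label{eq:NR}
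W(A):=\{v^\ast Av\colon v\in\C^n,\ v^\ast v=1\}\subset\C .
\end{equation}
We write $A=H+\ii K$ with hermitian $H$ and $K$. Under the identification
$\C=\R^2$, the set $W(A)$ is the joint numerical range of $H$ and $K$. A
\emph{flat portion} of $W(A)$ is a one-dimensional face of $W(A)$, that is, a
maximal line segment in its boundary. Let $\ell(A)$ be the number of flat portions,
and put
\begin{equation}\label{eq:f}
f(n):=\max\{\ell(A)\colon A\in\M_n\},
\qquad
\fnil(n):=\max\{\ell(A)\colon A\in\M_n,\ A^n=0\}.
\end{equation}

Flat portions are well understood in small orders. Kippenhahn's classification
\cite{Kippenhahn} gives $f(3)=3$, see also \cite{KRS,RS}. Brown and Spitkovsky
\cite{BS} proved $f(4)=4$. For larger orders, much of the work concerns structured
matrices, see \cite{CN} and the recent paper \cite{GBOP}. The general problem was
studied by Gau and Wu \cite{GW}. They obtained sharp bounds, linear in $n$, for
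matrices that have a submatrix of order $n-1$ with an elliptic numerical range, and
they obtained smaller bounds in the nilpotent case. Their conjecture that a nilpotent
$4\times4$ matrix has at most two flat portions was proved by Militzer, Patton,
Spitkovsky, and Tsai \cite{MPST}. Without additional hypotheses, the best bound known
to us is $f(n)\leq n(n-1)/2$, which holds because flat portions give rise to singular
points of a plane curve of degree at most $n$. To our knowledge, it has been open
whether $f(n)$ or $\fnil(n)$ grows faster than linearly.

The problem has a meaning in quantum physics. If $H+tK$ is the Hamiltonian of an
$n$-level system with a coupling constant $t$, then every level crossing at which the
ground state energy fails to be differentiable produces a flat portion of $W(A)$.
Thus we are asking how often the ground state can jump along a linear family of
Hamiltonians.

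This work determines the order of growth of both functions in \eqref{eq:f}. We prove
that the limits
\begin{equation}\label{eq:main}
\gamma=\lim_{n\to\infty}\frac{f(n)}{n^2}=\lim_{n\to\infty}\frac{\fnil(n)}{n^2}
\qquad\text{exist and satisfy}\qquad
\frac{9}{32}\leq\gamma\leq\frac38 .
\end{equation}
For instance, a nilpotent matrix of order $16$ can have $36$ flat portions. We also
compute $f(5)$ and $f(6)$, see Table~\ref{tab:values}. We do not determine the
value of~$\gamma$.

\begin{table}[htb]
\centering
\begin{tabular}{c||c|c|c|c|c}
$n$ & $3$ & $4$ & $5$ & $6$ & $n\to\infty$\\\hline\hline
$n(n-1)/2$ & $3$ & $6$ & $10$ & $15$ & $(\frac12+o(1))n^2$\\\hline
$f(n)$ & $3$ & $4$ & $6$ & $9$ & $(\gamma+o(1))n^2$\\\hline
reference & \cite{Kippenhahn} & \cite{BS} & Thm.~\ref{thm:small} &
Thm.~\ref{thm:small} & Thm.~\ref{thm:main}\\\hline\hline
\end{tabular}
\caption{The maximal number of flat portions and the bound from counting singular
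points.}
\label{tab:values}
\end{table}

Our starting point is the method by which Pikul, Spitkovsky, Szyma\'nski, Weis, and
\.Zyczkowski \cite{PSSWZ} count the faces of the joint numerical range of three
hermitian $4\times4$ matrices. They identify a face with the numerical range of a
compression to an eigenspace. Large faces are then located where a matrix pencil drops
rank, and convex duality relates them to singular points of a determinantal
hypersurface \cite[Theorem~2.1 and Remark~6.3]{PSSWZ}. We apply this correspondence to
two hermitian matrices of arbitrary order, and in both directions. The topology of the
determinantal curve limits the number of faces. Conversely, by the theorem of Helton and
Vinnikov \cite{HV}, a suitable curve produces a matrix with many faces.

The closest earlier work on real curves concerns the number of ovals of maximal depth
of a nonsingular curve of degree $n$. Degtyarev, Itenberg, and Kharlamov \cite{DIK}
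placed it asymptotically between $n^2/4$ and $3n^2/8$, using Hilbert's construction and
Petrovsky's inequality. Orevkov \cite{Orevkov} raised the lower bound to $9n^2/32$. The
two constants in \eqref{eq:main} are therefore familiar from that problem, and we do not
improve them there. Our constructions use two classical devices: Hilbert's curves
oscillating about a conic \cite{Hilbert}, and the multiplication of singular points by a
substitution, as in \cite{Chmutov,Orevkov}. What we add are the bounds for flat portions,
their validity for nilpotent matrices, the existence and equality of the limits in
\eqref{eq:main}, and the exact values in orders five and six.

Section~\ref{sec:prelim} collects the algebraic and geometric preliminaries.
Section~\ref{sec:numbers} contains the first main result, Theorem~\ref{thm:main}, which
proves \eqref{eq:main} and characterizes $\gamma$ as a supremum. The examples needed for
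the lower bounds are presented in Section~\ref{sec:examples}. The second main result is
Theorem~\ref{thm:small} of Section~\ref{sec:small}, on orders five and six. In
Section~\ref{sec:crossings} we return to level crossings.

\section{Algebra and geometry of flat portions}\label{sec:prelim}

This section translates flat portions into properties of a ternary form and states the
published results on which we rely.

Let $A=H+\ii K\in\M_n$. The support function of $W(A)$ is
\[
h_A(\theta):=\max_{\zeta\in W(A)}\operatorname{Re}(e^{-\ii\theta}\zeta)
=\lambda_{\max}(\cos\theta\,H+\sin\theta\,K).
\]
The maximum is attained on a face $F_\theta$ of $W(A)$. This face is the numerical range
of the compression of $A$ to the eigenspace of $\cos\theta\,H+\sin\theta\,K$ that belongs
to $h_A(\theta)$, see \cite[Theorem~2.1 and Remark~2.3]{PSSWZ}. In particular, $F_\theta$
can be a segment only if this eigenvalue is multiple. We call a point at which a
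continuous function of one real variable is not differentiable a \emph{kink} of that
function.

\begin{lemma}\label{lem:kinks}
If $\dim W(A)=2$, then $\ell(A)$ is the number of kinks of $h_A$ in $[0,2\pi)$.
Otherwise $\ell(A)\leq1$, and $h_A$ has at most two kinks in $[0,2\pi)$.
\end{lemma}

\begin{proof}
The right and left derivatives of $h_A$ at $\theta$ are the maximum and the minimum of
$\operatorname{Im}(e^{-\ii\theta}\zeta)$ on $F_\theta$, see
\cite[Theorem~1.7.2]{Schneider}. Thus $\theta$ is a kink if and only if $F_\theta$ is a
segment. Each flat portion of a two-dimensional convex set has exactly one outer unit
normal. A segment has two.
\end{proof}

The sets $W(A)$ and $W(A\oplus\zeta)$ coincide for $\zeta\in W(A)$. Taking $\zeta=0$ in
the nilpotent case, we see that $f$ and $\fnil$ are nondecreasing.

\begin{definition}\label{def:hyperbolic}
A real form $F(z,x,y)$ of degree $n$ is \emph{hyperbolic} if $F(1,0,0)=1$ and all roots
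of $z\mapsto F(z,\cos\theta,\sin\theta)$ are real for every $\theta$. We denote these
roots by $\lambda_1(\theta)\geq\dots\geq\lambda_n(\theta)$ and call $\lambda_1$ the
\emph{largest root} of $F$.
\end{definition}

Homogeneity gives $\lambda_j(\theta+\pi)=-\lambda_{n+1-j}(\theta)$. Every factor of a
hyperbolic form over $\C$, normalized to be monic in $z$, is again hyperbolic. The form
\[
p_A(z,x,y):=\det(zI-xH-yK)
\]
is hyperbolic with largest root $h_A$. Since $p_A(z,1,\ii)=\det(zI-A)$, the matrix $A$ is
nilpotent if and only if
\begin{equation}\label{eq:nilpotent}
p_A(z,1,\ii)=z^n .
\end{equation}

\begin{theorem}[Helton and Vinnikov \cite{HV}, see also \cite{LPR}]\label{thm:HV}
Every hyperbolic form of degree $n$ equals $p_A$ for some $A\in\M_n$.
\end{theorem}

\begin{theorem}[Rellich \cite{Rellich}, see also \cite{AKLM}]\label{thm:Rellich}
Let the coefficients of a monic polynomial be real analytic functions of a parameter in an
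open interval, and let all its roots be real for every value of the parameter. Then the
roots, counted with multiplicity, can be enumerated by real analytic functions on that
interval.
\end{theorem}

It follows from Theorem~\ref{thm:Rellich} that a multiple root $z$ of a hyperbolic form
$F$ at $\theta$ yields a singular point $(z:\cos\theta:\sin\theta)$ of the curve $F=0$.

\begin{lemma}\label{lem:squarefree}
Let $A\in\M_n$, let $\dim W(A)=2$, and let $d\geq n$. Then $h_A$ is the largest root of a
square-free hyperbolic form $F$ of degree $d$. At each kink of $h_A$ one has
$\lambda_1=\lambda_2$, and distinct kinks in $[0,2\pi)$ yield distinct singular points of
the curve $F=0$.
\end{lemma}

\begin{proof}
The product of the distinct irreducible factors of $p_A$ is hyperbolic with largest root
$h_A$. We raise its degree to $d$ by multiplying with pairwise distinct new factors
$z-ax-by$, where $a+\ii b\in W(A)$. This does not change the largest root. A simple root is
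analytic, so $\lambda_1=\lambda_2$ holds at every kink. Finally, the points
$(h_A(\theta):\cos\theta:\sin\theta)$ for $\theta\in[0,2\pi)$ are pairwise distinct, because
the width $h_A(\theta)+h_A(\theta+\pi)$ is positive.
\end{proof}

A real form $G$ of even degree divides $\RP^2$ into the two \emph{halves} $\{G\geq0\}$ and
$\{G\leq0\}$. If the curve $G=0$ is nonsingular, then exactly one half is orientable, and
the Euler characteristics $\chi$ of the halves add up to one. The following classical facts
can be found in \cite{Wilson}.

\begin{theorem}\label{thm:classical}
Consider a nonsingular real plane curve of degree $2k$, and let $B_+$ be its orientable half.
\begin{enumerate}[\ (a)]
\item \textup{(Harnack)} The curve has at most $(2k-1)(k-1)+1$ real components.
\item \textup{(Petrovsky \cite{Petrowsky})} One has
$-\frac32k(k-1)\leq\chi(B_+)\leq\frac32k(k-1)+1$. Hence each of the two halves has Euler
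characteristic at most $\frac32k(k-1)+1$.
\item \textup{(Gudkov and Rokhlin)} If the bound in \textup{(a)} is attained, then
$\chi(B_+)\equiv k^2\pmod 8$.
\end{enumerate}
\end{theorem}

\section{Numbers of flat portions}\label{sec:numbers}

We first bound $f(n)$ from above. Then we reduce the asymptotics of $f$ and $\fnil$ to one
and the same extremal problem for polynomials in two variables.

Let $F$ be a square-free hyperbolic form of degree $2k$. Its discriminant with respect to $z$
is a nonzero binary form. Therefore the number
\[
\nu_j:=\#\{\theta\in[0,2\pi)\colon\lambda_j(\theta)=\lambda_{j+1}(\theta)\}
\]
is finite, and $\nu_j=\nu_{2k-j}$. We call
$\Omega_j:=\{(z,\theta)\in\R\times S^1\colon\lambda_{j+1}(\theta)<z<\lambda_j(\theta)\}$ the
$j$-th \emph{band}. It is an open annulus if $\nu_j=0$. Otherwise it is a disjoint union of
$\nu_j$ open disks.

\begin{lemma}\label{lem:euler}
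There is a nonsingular real curve of degree $2k$ with a half $B$ whose interior is
diffeomorphic to $\{F<0\}\subset\RP^2$. Moreover,
\[
\chi(B)=\tfrac12(\nu_1+\nu_3+\dots+\nu_{2k-1}).
\]
\end{lemma}

\begin{proof}
Let $q:=(z^2+x^2+y^2)^k$. The function $F/q$ on $\RP^2$ has finitely many critical values.
Choose $\epsilon>0$ such that none of them lies in $[-\epsilon,0)$. Then
$\{F+\epsilon q\leq0\}$ is a compact surface with smooth boundary, and the gradient flow of
$F/q$ shows that its interior is diffeomorphic to $\{F<0\}$. A small perturbation of the
coefficients of $F+\epsilon q$ makes the complex curve nonsingular and changes this surface by
an isotopy only.

Central projection identifies the unit sphere without the poles $(\pm1,0,0)$ with the cylinder
$\R\times S^1$, and $F$ is positive at the poles. So the preimage of $\{F<0\}$ in the sphere is
the disjoint union of the bands $\Omega_j$ with odd $j$. It is a double cover of $\{F<0\}$, and
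$\chi(\Omega_j)=\nu_j$.
\end{proof}

\begin{proposition}\label{pro:upper}
If $k\geq2$ and $n\leq2k$, then $f(n)\leq\frac32k(k-1)+1$.
\end{proposition}

\begin{proof}
Let $A\in\M_n$. We may assume $\dim W(A)=2$. Take the form $F$ of degree $2k$ from
Lemma~\ref{lem:squarefree}. Then $\ell(A)\leq\nu_1=\nu_{2k-1}$ by Lemma~\ref{lem:kinks}. As
$k\geq2$, Lemma~\ref{lem:euler} gives $\nu_1\leq\chi(B)$, and
Theorem~\ref{thm:classical}~(b) completes the proof.
\end{proof}

For $k=2$ this recovers the bound $f(4)\leq4$ of \cite{BS}. To obtain lower bounds, we allow
the coefficients of a characteristic polynomial to have higher degrees in the parameter.

\begin{definition}\label{def:family}
Let $m,e$ be positive integers. A \emph{family of type $(m,e)$} is a real polynomial
\[
\Phi(w,t)=w^m+a_1(t)w^{m-1}+\dots+a_m(t),\qquad \deg a_j\leq ej,
\]
all of whose roots in $w$ are real for every real $t$. We write $\phi(t)$ for the largest root
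and $N(\Phi)$ for the number of kinks of $\phi$ on $\R$. We put
\begin{equation}\label{eq:gamma}
\gamma:=\sup\frac{N(\Phi)}{em^2},
\end{equation}
where the supremum is taken over all families of all types $(m,e)$.
\end{definition}

The number $N(\Phi)$ is finite, since every kink is a zero of the discriminant of the
square-free part of $\Phi$.

\begin{lemma}\label{lem:matrix-to-family}
Let $A\in\M_n$ and $\ell(A)\geq4$. Then there are hermitian $X,Y\in\M_n$ such that the family
$\Phi(w,t)=\det(wI-X-tY)$ of type $(n,1)$ satisfies $N(\Phi)\geq\ell(A)-3$.
\end{lemma}

\begin{proof}
After a translation, $0$ is an interior point of $W(A)$. For $v=(z,x,y)\in\R^3$ let
$M(v):=zI-xH-yK$, and let $\cK$ be the convex cone of all $v$ for which $M(v)$ is positive
semidefinite. Its section with the plane $z=1$ is the polar body of $W(A)$, and $M(v)$ is
positive definite in the interior of $\cK$.

Every point $a+\ii b$ of $F_\theta$ defines a supporting plane $z=ax+by$ of $\cK$ that contains
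the vector $(h_A(\theta),\cos\theta,\sin\theta)$. So each flat portion yields a ray of $\cK$ that
lies in two distinct supporting planes. These rays meet the polar body in distinct extreme points
$v_1,\dots,v_\ell$, where $\ell=\ell(A)$, which we number in cyclic order. The point
$v_0:=(v_1+v_3)/2$ is interior to the quadrilateral $v_1v_2v_3v_4$, hence to $\cK$. The points
$v_4,\dots,v_\ell$ lie strictly on one side of the plane $\Pi$ spanned by $v_0$ and $v_1$.

Let $R:=M(v_0)^{-1/2}$, $X:=-RM(v_4)R$, and $Y:=-RM(v_1)R$. Then $wv_0+tv_1+v_4\in\cK$ holds if
and only if $w\geq\phi(t)$. Thus the section of $\cK$ with the affine plane $v_4+\Pi$ is the
epigraph of $\phi$. This plane meets the rays through $v_4,\dots,v_\ell$ transversally in $\ell-3$
distinct points of the graph of $\phi$. Each of these points lies on two distinct supporting lines
of the epigraph, so it gives a kink.
\end{proof}

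\begin{lemma}\label{lem:substitution}
Let $\Phi$ be a family of type $(m,e)$ and let $M\geq1$. Then there is a family $\Phi_M$ of type
$(m,eM)$ with $N(\Phi_M)\geq M\,N(\Phi)$.
\end{lemma}

\begin{proof}
Let $g(t):=\beta\prod_{j=1}^M(t-j)$. If $\beta$ is large, then each kink of $\phi$ has $M$ real
preimages under $g$, and $g'$ does not vanish at them. Take $\Phi_M(w,t):=\Phi(w,g(t))$.
\end{proof}

The next proposition is the central construction. It places a copy of the family in a thin
neighborhood of a curve that oscillates about a circle. Every kink is then traversed $4e$ times.

\begin{proposition}\label{pro:construction}
Let $\Phi$ be a family of type $(m,e)$ with $N:=N(\Phi)\geq1$. Then there is a nilpotent matrix $A$
of order $2m(e+1)$ with $\ell(A)\geq4eN$.
\end{proposition}

\begin{proof}
We begin by choosing constants. Let $q(Z):=\prod_{j=1}^{e+1}(Z-j)$. Choose $\delta\in(0,\frac14)$
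such that $q'>0$ on the last one, $I:=I_{e+1}$, of the intervals
\[
I_j:=[j-\delta,j+\delta],\qquad j=1,\dots,e+1 .
\]
The polynomial $q$ has opposite signs at the two endpoints of each $I_j$. Choose $\epsilon>0$ such
that $|q|\geq2\epsilon$ at all these endpoints. The set $J:=\{Z\in I\colon|q(Z)|<\epsilon/2\}$ is a
nonempty open interval. Let $\tau$ be a nonconstant real affine function such that $\tau(J)$ contains
all kinks of $\phi$. By Theorem~\ref{thm:Rellich}, the roots of $\Phi(\cdot,\tau(Z))$ are given by
real analytic functions $w_1(Z),\dots,w_m(Z)$ on $\R$. Choose $\eta>0$ so small that, for all $i$,
\begin{equation}\label{eq:eta}
\eta|w_i|<\epsilon/2\quad\text{on }I_1\cup\dots\cup I_{e+1}
\qquad\text{and}\qquad
\eta|w_i'|<q'\quad\text{on }I .
\end{equation}

Put $\psi_i:=q-\eta w_i$. For $|c|\leq\epsilon$ consider
\[
Q(Z,c):=\eta^m\,\Phi\Big(\frac{q(Z)-c}{\eta},\tau(Z)\Big)=\prod_{i=1}^m\big(\psi_i(Z)-c\big).
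\]
As a polynomial in $Z$, it is monic of degree $m(e+1)$. By \eqref{eq:eta}, each of the $m$ analytic
factors has opposite signs at the endpoints of each $I_j$. So $Q(\cdot,c)$ has at least $m$ zeros in
each $I_j$, counted with multiplicity. This accounts for all its zeros, which are therefore real and
positive.

The functions $\psi_i$ are strictly increasing on $I$ by \eqref{eq:eta}. Hence the largest zero of
$Q(\cdot,c)$ is $\psi^{-1}(c)$, where
\[
\psi:=\min_i\psi_i=q-\eta\,\phi\circ\tau\qquad\text{on }I .
\]
The function $\psi$ has positive one-sided derivatives. It has $N$ kinks in $J$, and $|\psi|<\epsilon$
on $J$. Thus $\psi^{-1}$ has $N$ distinct kinks $c_1,\dots,c_N\in(-\epsilon,\epsilon)$.

We now pass to ternary forms. Let $r:=x^2+y^2$, and let $S(x,y)$ be the real form of degree $2e$ with
$S(\cos\theta,\sin\theta)=\cos2e\theta$. Define
\[
C:=\prod_{j=1}^{e+1}(z^2-jr)-\epsilon\,rS,
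\qquad
\tilde a_j:=r^{(e+1)j}\,a_j\big(\tau(z^2/r)\big),
\qquad
P:=C^m+\sum_{j=1}^m\eta^j\,\tilde a_j\,C^{m-j}.
\]
Since $\deg a_j\leq ej$, each $\tilde a_j$ is a form of degree $2(e+1)j$ that is divisible by $r$.
Hence $P$ is a form of degree $n:=2m(e+1)$, and $P\equiv z^n$ modulo $r$. Furthermore,
\[
P(z,\cos\theta,\sin\theta)=Q(z^2,\epsilon\cos2e\theta).
\]
As the zeros of $Q(\cdot,c)$ are positive, $P$ is hyperbolic. By Theorem~\ref{thm:HV} we have $P=p_A$
for some $A\in\M_n$. The matrix $A$ is nilpotent by \eqref{eq:nilpotent}, because $r$ vanishes at
$(x,y)=(1,\ii)$. Its support function is
\[
h_A(\theta)=\sqrt{\psi^{-1}(\epsilon\cos2e\theta)}.
\]
On $[0,2\pi)$, the function $\epsilon\cos2e\theta$ takes each of the values $c_1,\dots,c_N$ exactly $4e$
times, always with nonzero derivative. So $h_A$ has at least $4eN$ kinks, and Lemma~\ref{lem:kinks}
gives $\ell(A)\geq4eN$.
\end{proof}

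We can now prove the first main result. Its explicit lower bound rests on Example~\ref{ex:E2} below.

\begin{theorem}\label{thm:main}
The number $\gamma$ defined in \eqref{eq:gamma} satisfies $9/32\leq\gamma\leq3/8$, and
\[
\lim_{n\to\infty}\frac{f(n)}{n^2}=\lim_{n\to\infty}\frac{\fnil(n)}{n^2}=\gamma .
\]
Moreover, $f(n)\leq\gamma n^2+3$ holds for all $n$, and
\begin{equation}\label{eq:explicit}
\frac{9}{32}(n-31)^2\leq\fnil(n)\leq f(n)\leq\frac38n^2+1
\qquad\text{for all }n\geq31 .
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{pro:upper} with $k=\lceil n/2\rceil$ gives the upper bound in \eqref{eq:explicit}.

Let $\Phi$ be a family of type $(m,e)$ with $N\geq1$ kinks. For large $n$, let $M$ be the largest integer
with $2m(eM+1)\leq n$, so that $M=n/(2me)+O(1)$. Lemma~\ref{lem:substitution},
Proposition~\ref{pro:construction}, and the monotonicity of $\fnil$ yield
\[
\fnil(n)\geq4eM\cdot MN=\frac{N}{em^2}\,n^2+O(n).
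\]
Therefore $\liminf\fnil(n)/n^2\geq\gamma$, and in particular $\gamma\leq3/8$. On the other hand,
Lemma~\ref{lem:matrix-to-family} shows that $\fnil(n)\leq f(n)\leq\gamma n^2+3$. So both limits exist and
equal $\gamma$.

For every $M\geq1$, Example~\ref{ex:E2} provides a family of type $(4,2M+1)$ with at least $9M$ kinks.
Proposition~\ref{pro:construction} turns it into the estimate
\[
\fnil\big(16(M+1)\big)\geq36M(2M+1)\geq72M^2 .
\]
For $n\geq32$ take $M=\lfloor n/16\rfloor-1\geq(n-31)/16$. This proves the lower bound in
\eqref{eq:explicit}, and hence $\gamma\geq9/32$.
\end{proof}

\section{Examples}\label{sec:examples}

The first two examples are families in the sense of Definition~\ref{def:family}. The last two are
hyperbolic forms of degrees five and six. They define matrices through Theorem~\ref{thm:HV}.

\begin{ourexample}\label{ex:E1}
\emph{Two crossing roots.}
The family $\Phi(w,t)=w^2-\prod_{j=1}^e(t-j)^2$ has type $(2,e)$, and its largest root has $e$ kinks. By
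Proposition~\ref{pro:construction}, there is a nilpotent matrix of order $n=4(e+1)$ with at least
$4e^2=(n-4)^2/4$ flat portions. For $e=3$ we obtain $36$ flat portions in order $16$. This example alone
excludes every bound that is linear in $n$.
\end{ourexample}

\begin{ourexample}\label{ex:E2}
\emph{A family of type $(4,2M+1)$ with at least $9M$ kinks.}
We use a nodal cubic and a line. The line creates kinks of the largest root and the loop of the cubic
creates kinks of the smallest root. A change of sign then makes both kinds visible. For a small parameter
$\alpha\geq0$ let
\[
T_\alpha(w,s):=w^3-w^2-s^2w+s^3+\alpha s^2,
\qquad
\Lambda(w,s):=T_\alpha(w,s)\Big(w-\frac{36+11s}{37}\Big).
\]

\medskip\noindent\emph{Real roots.}
The discriminant of $T_\alpha$ with respect to $w$ is $s^2\Delta_\alpha(s)$, where
\[
\Delta_\alpha(s)=4(s+\alpha)+s^2+4s^4+18s^2(s+\alpha)-27s^2(s+\alpha)^2 .
\]
We have $\Delta_0(s)=s(1-s)(4+5s+23s^2)$ and $\Delta_\alpha(0)=4\alpha$. Put $s_1:=3/4$. For small
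$\alpha>0$, the polynomial $\Delta_\alpha$ therefore has a simple zero $s_0\in(-\frac18,0)$, which tends to
$0$ with $\alpha$, and $\Delta_\alpha$ is positive on $(s_0,s_1]$. Thus all roots of $\Lambda(\cdot,s)$ are
real for $s\in[s_0,s_1]$.

\medskip\noindent\emph{The largest root.}
The curve $T_0=0$ is parametrized by $w=1/D(\lambda)$ and $s=\lambda/D(\lambda)$, where
$D(\lambda):=\lambda^3-\lambda^2+1$. Since $D-\lambda D'=(1-\lambda)(1+\lambda+2\lambda^2)$, the coordinate
$s$ increases from $0$ to $1$ as $\lambda$ runs through $[0,1]$. The corresponding root $w$ is the largest
root of $T_0(\cdot,s)$ at $s=0$. It remains the largest one for $0<s<1$, where the discriminant is positive.
The identity
\[
36D(\lambda)-37+11\lambda=36\big(\lambda-\tfrac16\big)\big(\lambda-\tfrac13\big)\big(\lambda-\tfrac12\big)
\]
shows that the line $37w=36+11s$ crosses the graph of this root transversally at $s=\frac{36}{211}$,
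$\frac{9}{25}$, and $\frac47$. These crossings persist for small $\alpha$. So the largest root of
$\Lambda(\cdot,s)$ has three kinks $\sigma_1,\sigma_2,\sigma_3\in(\frac18,\frac58)$.

\medskip\noindent\emph{The smallest root.}
For small $\alpha$ and $|s|$, two roots of $\Lambda(\cdot,s)$ are close to $0$. The other two are close to
$1$ and $36/37$. The root close to $1$ is simple and hence analytic. Dividing $T_\alpha$ by the
corresponding linear factor leaves a monic quadratic polynomial with analytic coefficients. Its discriminant
is $s^2\Delta_\alpha(s)$ times a positive analytic function. For small $s\geq s_0$, the smallest root of
$\Lambda(\cdot,s)$ thus has the form
\begin{equation}\label{eq:smallest}
\mu(s)-|s|\sqrt{s-s_0}\;\omega(s),
\end{equation}
where $\mu$ and $\omega$ are analytic in a neighborhood of $[s_0,0]$ and $\omega>0$.

\medskip\noindent\emph{The substitution.}
Fix $M\geq1$. For $\beta>0$ let
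\[
U(t):=\beta\prod_{j=1}^M(t+j),\qquad
V(t):=\prod_{j=1}^M(t-j),\qquad
\Sigma:=\frac{s_1U^2+s_0V^2}{U^2+V^2}.
\]
The rational function $\Sigma$ maps $\R$ into $[s_0,s_1]$. First choose $\beta$ so small that, for every
$v\in[-3,3]$, the polynomial $V-vU$ has a simple real zero at distance less than $\frac12$ from each of
$1,\dots,M$. Then choose $\alpha>0$ so small that the preceding paragraphs apply, and that both polynomials
$U\pm\sqrt{-s_0/s_1}\,V$ have a simple real zero at distance less than $\frac12$ from each of $-1,\dots,-M$.

The equation $\Sigma=\sigma_i$ is equivalent to $(V/U)^2=(s_1-\sigma_i)/(\sigma_i-s_0)$, and the right-hand
side lies in $(\frac16,5)$. So it has $2M$ positive solutions, and $\Sigma'\neq0$ at each of them. Hence the
largest root of $\Lambda(\cdot,\Sigma(t))$ has at least $6M$ kinks with $t>0$.

Likewise, the equation $\Sigma=0$ has $2M$ negative solutions with $\Sigma'\neq0$. By \eqref{eq:smallest},
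these are kinks of the smallest root of $\Lambda(\cdot,\Sigma(t))$. The $M$ simple zeros of $U$ are kinks as
well, because $\Sigma=s_0\neq0$ there and
\[
\sqrt{\Sigma-s_0}=|U|\,\sqrt{(s_1-s_0)/(U^2+V^2)} .
\]
Hence the smallest root has at least $3M$ kinks with $t<0$.

\medskip\noindent\emph{The change of sign.}
Let $E(t):=t\,(U(t)^2+V(t)^2)$ and
\[
\Phi(w,t):=E(t)^4\,\Lambda\big(w/E(t),\Sigma(t)\big).
\]
The polynomial $\Lambda$ is monic in $w$ and has total degree four. Both $E$ and $E\Sigma$ are polynomials of
degree at most $2M+1$. The roots of $\Phi(\cdot,t)$ are those of $\Lambda(\cdot,\Sigma(t))$ multiplied by
$E(t)$. So $\Phi$ is a family of type $(4,2M+1)$. Its largest root comes from the largest root of $\Lambda$
for $t>0$, and from the smallest root of $\Lambda$ for $t<0$. Therefore $N(\Phi)\geq6M+3M=9M$.
\end{ourexample}

\begin{ourexample}\label{ex:E3}
\emph{Six flat portions in order five.}
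Let $r=x^2+y^2$. For small $\epsilon>0$, the form
\[
(z^2-r)\big(z^3-rz-\epsilon(x^3-3xy^2)\big)
\]
is hyperbolic. On the circle $r=1$, the cubic factor is $z^3-z-\epsilon\cos3\theta$. Its largest root crosses
the value $1$ transversally at the six zeros of $\cos3\theta$. So the largest root of the product has six
kinks, and $f(5)\geq6$.
\end{ourexample}

\begin{ourexample}\label{ex:E4}
\emph{Nine flat portions in order six.}
We use a member of a Halphen pencil that is close to a double cubic. Let $\Gamma$ be the projective cubic with
affine equation $C:=\upsilon^2-\xi^3+\xi=0$, and let its point $O$ at infinity be the origin of the group law.
The real locus consists of the identity component $\Gamma_0\cong\R/\mathbb Z$ and of the oval $T+\Gamma_0$,
where $T=(-1,0)$ has order two. Let $p_1,\dots,p_9$ be the translates by $T$ of the nine $9$-torsion points of
$\Gamma_0$. They are distinct, they lie on the oval, and their sum is $T$.

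Hence there is a real rational function $g$ on $\Gamma$ with divisor $p_1+\dots+p_9-T-8O$. The function
$g^2(\xi+1)$ has divisor $2(p_1+\dots+p_9)-18O$. So it is the restriction of a real polynomial $G_0$ of degree
at most six. It is nonnegative at the real points of $\Gamma$, where $\xi\geq-1$.

At each $p_i$, the gradient of $G_0$ is a multiple of the gradient of $C$. Every cubic through
$p_1,\dots,p_9$ is a multiple of $C$, since the sum of these points is not $O$. As the cubics form a space of
dimension ten, a real cubic $D$ can take any prescribed real values at the nine points. We choose $D$ such that
the gradient of $G:=G_0+CD$ vanishes at all of them.

Regard $C$ and $G$ as forms of degrees three and six, in real coordinates $(z:x:y)$ for which $(1:0:0)$ lies
inside the oval. Every real line through this point meets $\Gamma$ in three distinct real points. Thus
$C(\cdot,\cos\theta,\sin\theta)$ has three simple real roots, and the largest one traces the oval. By
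compactness, there are pairwise disjoint intervals of a fixed length, centered at the three roots, such that
$C^2$ is bounded below by a positive constant at their endpoints, uniformly in $\theta$. For small
$\epsilon>0$, the form
\[
F:=C^2-\epsilon G
\]
is positive at these endpoints and at $(1,0,0)$, and it is nonpositive at the roots of $C$. So it has two roots
in each of the three intervals, counted with multiplicity. After scaling, $F$ is hyperbolic.

Near $p_i$ we use local coordinates $(u,C)$, where $u$ is a parameter along $\Gamma$ that vanishes at $p_i$.
Then $G=au^2+2buC+cC^2$ up to terms of higher order. Here $a\neq0$, because $G|_\Gamma$ vanishes to order exactly
two. So $p_i$ is a singular point of $F$, and the Hessian at $p_i$ is nondegenerate for small $\epsilon$. The two
largest roots of $F$ are locally given by two analytic functions, by Theorem~\ref{thm:Rellich}. These functions
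agree at the angle $\theta$ that corresponds to $p_i$, and the nondegeneracy means that their derivatives differ
there. Hence the largest root of $F$ has nine kinks, and $f(6)\geq9$.
\end{ourexample}

\section{Matrices of order five and six}\label{sec:small}

We show that Examples~\ref{ex:E3} and~\ref{ex:E4} are optimal. Proposition~\ref{pro:upper} gives only the bound
ten in both orders.

\begin{lemma}\label{lem:five}
A matrix $A\in\M_5$ has at most six flat portions.
\end{lemma}

\begin{proof}
We may assume $\dim W(A)=2$. Let $F$ be the square-free quintic of Lemma~\ref{lem:squarefree}. We distinguish
three cases.

First, if $F$ is irreducible, then it has at most six singular points, and the claim follows.

Second, let $F$ have a linear factor $z-ax-by$. The other factor is $p_{A'}$ for some $A'\in\M_4$, by
Theorem~\ref{thm:HV}. Comparing support functions shows that $W(A)$ is the convex hull of $W(A')$ and the point
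$a+\ii b$. At most two flat portions contain this point. All others are flat portions of $W(A')$, compare
\cite[Lemma~2.8]{PSSWZ}. So $\ell(A)\leq2+f(4)\leq6$.

Third, let $F$ be the product of an irreducible conic and an irreducible cubic. Let $c$ be the largest root of
the conic. It is a simple root, so it is analytic, and distinct angles in $[0,2\pi)$ give distinct points
$(c(\theta):\cos\theta:\sin\theta)$. Let $\mu_1\geq\mu_2$ be the two largest roots of the cubic. At a kink of
$h_A=\max(c,\mu_1)$ we have either $\mu_1=c$ or $\mu_1=\mu_2>c$. The first alternative occurs at most six times,
by B\'ezout's theorem. The second one occurs at most once, because the cubic has at most one singular point.

Suppose there are seven kinks. Then the conic meets the cubic in six distinct points at which $\mu_1=c$. These
intersections are simple, so they are smooth points of the cubic, and $\mu_2<c$ holds at all six angles. At the
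seventh kink we have $\mu_2>c$. By continuity there is an angle with $\mu_2=c$. It gives a seventh intersection
point, a contradiction.
\end{proof}

\begin{lemma}\label{lem:six}
A matrix $A\in\M_6$ has at most nine flat portions.
\end{lemma}

\begin{proof}
Suppose $\ell(A)\geq10$. Let $F$ be the square-free sextic of Lemma~\ref{lem:squarefree}, and let $B$ be the half
from Lemma~\ref{lem:euler}. Theorem~\ref{thm:classical}~(b) gives
\[
10\leq\ell(A)\leq\nu_1\leq\nu_1+\tfrac12\nu_3=\chi(B)\leq10 .
\]
Hence $\nu_1=10$ and $\nu_3=0$. The antipodal map interchanges the bands $\Omega_1$ and $\Omega_5$, which
therefore contribute ten disks to $B$. It maps the annulus $\Omega_3$ to itself and reverses the orientation, so
this band contributes a M\"obius strip.

Thus the nonsingular sextic that bounds $B$ has eleven ovals, the maximal number in
Theorem~\ref{thm:classical}~(a). Its orientable half is the one opposite to $B$ and has Euler characteristic
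$1-10=-9$. This contradicts Theorem~\ref{thm:classical}~(c), because $-9\not\equiv9\pmod8$.
\end{proof}

\begin{theorem}\label{thm:small}
The maximal number of flat portions is $f(5)=6$ for matrices of order five and $f(6)=9$ for matrices of order six.
\end{theorem}

\begin{proof}
Combine Lemmas~\ref{lem:five} and~\ref{lem:six} with Examples~\ref{ex:E3} and~\ref{ex:E4}.
\end{proof}

\section{On level crossings}\label{sec:crossings}

We conclude with the physical question raised in the introduction. For commuting hermitian $n\times n$ matrices
$H$ and $K$, the smallest eigenvalue of $H+tK$ is the minimum of $n$ affine functions of $t$. It has at most $n-1$
kinks. Without commutativity, the maximal number of kinks is quadratic in $n$.

\begin{corollary}\label{cor:crossings}
The maximal number of kinks of $t\mapsto\lambda_{\min}(H+tK)$ on $\R$, taken over all hermitian $H,K\in\M_n$, lies
between $f(n)-3$ and $f(n)$. In particular, it is $(\gamma+o(1))n^2$.
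\end{corollary}

\begin{proof}
Replacing $(H,K)$ by $(-H,-K)$, we may consider the largest eigenvalue instead. Its kinks correspond, through
$t=\tan\theta$, to the kinks of $h_{H+\ii K}$ in $(-\frac\pi2,\frac\pi2)$. These belong to distinct flat portions,
which gives the upper bound. The lower bound is Lemma~\ref{lem:matrix-to-family}. The last assertion follows from
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[The value of $\gamma$]\label{rem:gamma}
We do not know whether either of the bounds $9/32$ and $3/8$ is sharp. By Theorem~\ref{thm:main}, the lower bound
can be improved by a finite example. Any family of type $(m,e)$ with more than $\frac{9}{32}em^2$ kinks would do.
So would any matrix of order $n$ with more than $\frac{9}{32}n^2+3$ flat portions. Either example would
automatically improve the asymptotic lower bound for nilpotent matrices as well.
\end{remark}

\end{document}
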